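\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\Stab}{\mathrm{Stab}}

\title[Null loci and wall-chamber decompositions]{Null loci and unconditional wall-chamber decompositions for generalised Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khalid and Sj\"ostr\"om Dyrefelt obtained finite solvability tests and wall-chamber decompositions for generalised Monge-Amp\`ere equations whose coefficients are powers of one K\"ahler form, provided that certain factor classes are modified K\"ahler. We remove this proviso, and allow general positive closed forms as coefficients. On any compact K\"ahler manifold, a semistable equation has finitely many destabilising subvarieties, and their union is the pole set of a strict subsolution with analytic singularities. The solvable locus is locally cut out by finitely many walls. The same holds for Hessian type equations satisfying a root separation condition, which includes the supercritical deformed Hermitian Yang-Mills equation, and we show that this condition is sharp.
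\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(X,\theta)$ be a compact connected K\"ahler manifold of dimension $n\geq2$, put $\beta=[\theta]$, and let $\alpha\in H^{1,1}(X,\R)$. Given closed real $(l,l)$-forms $\Theta_l$, write $\Theta=\sum_{l=1}^n\Theta_l$ and
\[
Q_p(\omega):=\big(\exp(\omega)\wedge(1-\Theta)\big)^{[p,p]},\qquad
I_V(\alpha):=\int_V\exp(\alpha)\cdot(1-[\Theta]).
\]
Subvarieties $V\subseteq X$ are always irreducible and of positive dimension. The \emph{generalised Monge-Amp\`ere (gMA) equation} for a form $\omega\in\alpha$ is
\begin{equation}\label{gMA}
Q_n(\omega)=0,
\end{equation}
and it forces $I_X(\alpha)=0$. We say that $(\alpha,\Theta)$ is of \emph{positive type} if $\alpha$ is K\"ahler, every $\Theta_l$ is a strongly positive form, and the lowest nonzero component $\Theta_k$ is uniformly positive, meaning that $\Theta_k-b\theta^k$ is strongly positive for some $b>0$. Examples are the J-equation, the inverse Hessian equations, and all equations in which the $\Theta_l$ are sums of products of arbitrary K\"ahler forms.

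By work of G.~Chen \cite{Chen}, Song \cite{Song}, Datar-Pingali \cite{DatarPingali} and Fang-Ma \cite{FangMa}, an equation of positive type with $I_X(\alpha)=0$ has a K\"ahler solution exactly when it is \emph{stable}, that is, when $I_V(\alpha)>0$ for all proper subvarieties $V$. It is \emph{semistable} if $I_V(\alpha)\geq0$ for all $V$. A proper subvariety is \emph{destabilising} if $I_V(\alpha)\leq0$, and \emph{null} if $I_V(\alpha)=0$. The criterion involves infinitely many inequalities, which raises three questions.
\begin{enumerate}
\item How many of them fail at the moment when solvability is lost?
\item Do finitely many suffice as the equation varies in a family?
\item What is the analytic meaning of the subvarieties on which they fail?
\end{enumerate}

Khalid and Sj\"ostr\"om Dyrefelt \cite[Theorem 1.1]{KSD} answered the first two for $\Theta=\sum_{l<n}c_l\theta^l+f\theta^n$, assuming that a factor class $\tau_p=\alpha-r_p\beta$ is $(p+1)$-modified K\"ahler for every $p<n$. For the J-equation this assumption has since been removed. After work of Sivaram-Sj\"ostr\"om Dyrefelt \cite{SSD} on curves and divisors, Liu \cite{Liu} proved that a semistable pair has finitely many null subvarieties, with a uniform gap for the others. Fang-Ma \cite{FangMa26} identified the J-null locus with the singular set of the weak solution. Null divisors were shown to form an exceptional family by Fu-Zhang \cite{FZ} for the J-equation, and by Fu-Yau-Zhang-Zhang \cite{FYZZ} for the supercritical deformed Hermitian Yang-Mills (dHYM) equation. All these results concern equations for the eigenvalues of $\omega$ relative to a single K\"ahler form. Here we answer the three questions for every equation of positive type.

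\subsection{Statement of main results}
Let $\mathcal G\subset H^{1,1}(X,\R)\times\bigoplus_lH^{l,l}(X,\R)$ be the set of classes $(\alpha,[\Theta])$ of positive type with $I_X(\alpha)=0$, with the Euclidean topology. Let $\mathcal G^{\Stab}$ be the locus where \eqref{gMA} is solvable.

\begin{theorem}\label{main}
Let $X$ be any compact connected K\"ahler manifold.
\begin{enumerate}
\item \emph{\textbf{(Finiteness)}} A semistable point of $\mathcal G$ has only finitely many null subvarieties. There is $\delta>0$ such that every other proper subvariety satisfies $I_V(\alpha)\geq\delta\int_V\beta^{\dim V}$.
\item \emph{\textbf{(Effective testing)}} For every compact $K\subset\mathcal G$ there are finitely many proper subvarieties $V_1,\dots,V_s$ such that an equation in $K$ is solvable if and only if $I_{V_i}>0$ for all $i$.
\item \emph{\textbf{(Chamber decomposition)}} The boundary $\partial\mathcal G^{\Stab}$ in $\mathcal G$ consists of the semistable points that are not stable. Let $V_1,\dots,V_s$ be the null subvarieties at such a point. On a neighbourhood $U$ of the point no other subvariety destabilises, and
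\[
U\cap\mathcal G^{\Stab}=\{\min_iI_{V_i}>0\},\qquad U\cap\partial\mathcal G^{\Stab}=\{\min_iI_{V_i}=0\}.
\]
Each wall $\{I_{V_i}=0\}$ is a smooth hypersurface in the manifold $\{I_X=0\}$.
\end{enumerate}
\end{theorem}

\noindent For the families considered in \cite{KSD}, the answer is even globally finite.

\begin{corollary}\label{polytope}
\begin{enumerate}
\item Fix K\"ahler classes $\alpha,\beta$. In the simplex of all $\Theta=\sum_{l=1}^nc_l\theta^l$ with $c_l\geq0$ and $I_X(\alpha)=0$, the solvable equations are cut out by finitely many strict affine inequalities. The closure of the solvable locus is a convex polytope.
\item The wall-chamber conjecture \cite[Conjecture 6.1]{KSD} holds on the whole K\"ahler cone.
\end{enumerate}
\end{corollary}

\noindent Part (2) concerns the J-equation, and can also be deduced from the gap theorem of \cite{Liu}.

The third question is answered by an analogue of the Collins-Tosatti theorem \cite{CT}. Write $\omega\in\Gamma_p$ if $Q_q(\omega)$ is positive on every $q$-dimensional complex tangent subspace for $1\leq q\leq p$. Thus $\omega\in\Gamma_{n-1}$ is the usual subsolution condition. Fix a smooth form $\omega_0\in\alpha$.

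\begin{theorem}\label{nullthm}
Let $(\alpha,[\Theta])\in\mathcal G$ be semistable, and let $Z$ be the union of its null subvarieties.
\begin{enumerate}
\item \emph{\textbf{(Null locus)}} There are $\varepsilon>0$ and a quasi-psh function $\psi$ with analytic singularities, whose pole set is exactly $Z$, such that $\omega_0+dd^c\psi-\varepsilon\theta$ is smooth and lies in $\Gamma_{n-1}$ on $X\setminus Z$. No smaller pole set is possible.
\item \emph{\textbf{(Rigidity)}} An effective cycle with null components is homologous to only finitely many effective cycles. The classes of the null divisors are linearly independent, and there are at most $h^{1,1}(X)-1$ of them.
\end{enumerate}
\end{theorem}

\begin{remark}
Away from the semistable locus there may be infinitely many destabilisers \cite[Example 4.1]{KSD}, so semistability is needed in Theorem \ref{main}(1). So is the uniform positivity of $\Theta_k$, see Example \ref{semipos}. We give no explicit bound on the length of the finite lists, and we do not address the regularity of weak solutions.
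\end{remark}

\subsection{Hessian type equations and the dHYM equation}
Now let $\Theta=\sum c_l\theta^l$ with real constants $c_l$ of any sign, and let $\alpha$ be arbitrary. Define polynomials by $Q_p(x\theta)=h_p(x)\theta^p$, so that $h_p'=h_{p-1}$. We say that $\Theta$ is of \emph{Hessian type} if each $h_p$ has a real root and the largest roots satisfy $r_1\leq\dots\leq r_n$. This is the right-Noetherian condition of Lin \cite{Lin1}. Solutions of \eqref{gMA} are then required to lie in $\Gamma_{n-1}$. The dHYM equation with complementary angle $\hat\phi\in(0,\pi)$ is of this type, with $r_p=\cot(\hat\phi/p)$.

Here the numerical conditions must be imposed along a ray. We call $(\alpha,\Theta)$ \emph{semistable} if $I_V(\alpha+t\beta)>0$ for all $t>0$ and all $V\subseteq X$, and \emph{stable} if moreover $I_V(\alpha)>0$ for all proper $V$. For positive type this agrees with the earlier definitions (Proposition \ref{criterion}). Let $\mathcal H$ be the set of triples $(c,\alpha,\beta)$ with $\beta$ K\"ahler, $I_X(\alpha)=0$ and $r_1<r_2<\dots<r_n$.

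\begin{theorem}\label{hessian}
\begin{enumerate}
\item Theorems \ref{main} and \ref{nullthm} hold with $\mathcal H$ in place of $\mathcal G$. The test in Theorem \ref{main}(2) now reads: $I_{V_i}(\alpha+t\beta)>0$ for all $i$ and $t\geq0$, and $I_X(\alpha+t\beta)>0$ for $t>0$. This covers the supercritical dHYM equation in every dimension.
\item Fix $c_1,\dots,c_{n-1}$ with $r_1\leq\dots\leq r_{n-1}$, and suppose $r_p=r_{p+1}$ for some $p\leq n-2$. Then there are a projective $n$-fold and a semistable equation with these coefficients and with $r_n>r_{n-1}$ which has infinitely many null subvarieties. No finite set of subvarieties tests solvability in a neighbourhood of it.
\end{enumerate}
\end{theorem}

\begin{remark}
The numerical criterion for Hessian type equations on K\"ahler manifolds is due to Fu-Li-Zhang-Zhang \cite{FLZZ}, following \cite{Chen,CLT} for the dHYM equation. A very recent preprint \cite{FLZZ2} studies semistable classes for these equations. We have not been able to compare with its full text, and we claim no priority for statements about a single semistable class when $\Theta$ is a polynomial in $\theta$. General equations of positive type are not of Hessian type.
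\end{remark}

The proofs have two analytic steps. We first produce a subsolution current by the duality method of Lamari, Chiose and Popovici \cite{Lamari,Chiose,Popovici}, which replaces the mass concentration of \cite{DemaillyPaun,Chen}. Convex duality is also used in \cite{FLZZ}. We then show that Demailly's Bergman kernel regularisation \cite{Demailly} can be made to preserve the cones $\Gamma_p$. The Hessian of a Bergman potential dominates a \emph{harmonic} mean of the original Hessian. Such a bound, obtained for another regularisation in \cite{FangMa26}, suffices for the J-equation, whose cone is convex in $\omega^{-1}$. The general cones are convex only in $\omega$. Our main observation is that adding a large multiple of the K\"ahler potential to the weight turns the harmonic mean into an arithmetic mean of truncations. The induction over resolved subvarieties follows \cite{KSD,SSD,Liu}, and the final gluing follows \cite{CT}.

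\section{Background on cone conditions}

\noindent We write $dd^c=\sqrt{-1}\partial\bar\partial$ and identify real $(1,1)$-forms with Hermitian forms. The regularised maximum $\rmax$ is that of \cite[I.5.18]{DemaillyBook}. Its complex Hessian dominates a convex combination of the Hessians of its arguments.

\subsection{Linear algebra}
Let $E$ be a complex vector space carrying a real form $\Theta=\sum_{l\geq1}\Theta_l$. Let $\Gamma_p=\Gamma_p(\Theta)$ be the open set of Hermitian forms $A$ with $Q_q(A)|_W>0$ for all subspaces $W$ of dimension $1\leq q\leq p$. Define $\oG_p$ by the weak inequalities. If $A\in\oG_p$ and $B\geq0$, then expanding $Q_q(A+B)=\sum_jQ_{q-j}(A)\wedge B^j/j!$ gives
\begin{equation}\label{mono}
Q_q(A+B)\geq Q_q(A)+B^q/q!\quad\text{on subspaces of dimension }1\leq q\leq p.
\end{equation}
Hence both sets are stable under adding semipositive forms, $A+B\in\Gamma_p$ if $B>0$, and $\oG_p$ is the closure of $\Gamma_p$.

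We call $\Theta$ \emph{admissible} with respect to a metric $\theta$ in either of two cases.
\begin{itemize}
\item[(P)] For some $k\geq1$ we have $\Theta_l=0$ for $l<k$, and the forms $\Theta_k-\theta^k$ and $\Theta_l$, $l>k$, are strongly positive. We allow $k>\dim E$, in which case $\Theta=0$.
\item[(H)] $\Theta$ is of Hessian type and $r_1=0$.
\end{itemize}
Positive type reduces to (P) by rescaling $\theta$. Hessian type reduces to (H) by replacing $\omega$ with $\omega-r_1\theta$ and $1-\Theta$ with $e^{r_1\theta}(1-\Theta)$. Admissibility passes to subspaces, and implies that $\Gamma_1$ consists of positive definite forms. An integer $m\geq2$ is called \emph{strict} if $m\geq k$ in case (P), or if $r_m>r_{m-1}$ in case (H).

\begin{lemma}\label{cones}
Let $\Theta$ be admissible and $\dim E=m$.
\begin{enumerate}
\item Each $\Gamma_p$ is convex, and $Q_m=0$ on $\partial\Gamma_m$.
\item If $m$ is strict, then $Q_m\leq-a\theta^m$ on $\partial\Gamma_{m-1}$. Here $a=k!/m!$ in case (P), and $a=-h_m(r_{m-1})>0$ in case (H).
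\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case (P).} We may assume $k\leq m$. Let $A>0$ have orthonormal basis $e_1,\dots,e_m$. Let $\Theta(J)\geq0$ be the ratio of $\Theta_{|J|}$ to $A^{|J|}/|J|!$ on the span of the $e_i$, $i\in J$. On the span of $e_1,\dots,e_q$,
\begin{equation}\label{sum}
Q_q(A)=\Big(1-\sum_{\varnothing\neq J\subset\{1,\dots,q\}}\Theta(J)\Big)\frac{A^q}{q!}.
\end{equation}
Diagonalise two positive forms simultaneously on a given subspace. Along the segment joining them the sum becomes $\sum_J\Theta(J)\prod_{i\in J}(1+tb_i)^{-1}$, which is convex in $t$. So $\Gamma_p$ is convex. If $p\geq k$, then forms in $\oG_p$ are positive definite, because $A^k/k!\geq\theta^k$ on $k$-planes. As the sum in \eqref{sum} increases with the subspace, (1) follows.

If $k=m$, then $Q_m=-\Theta_m$ on $\partial\Gamma_{m-1}$, which gives (2). Let $k<m$ and $A\in\partial\Gamma_{m-1}$. Then the sum equals $1$ on some hyperplane. Choose $e_1,\dots,e_{m-1}$ to be a $\theta$-orthogonal basis of it, with squared $\theta$-lengths $g_1\geq\dots\geq g_{m-1}$. Since $k!\,g_1\cdots g_k\leq1$, we have $g_i\leq1$ for $i\geq k$. Let $G$ be the Gram matrix of $\theta$ and $J=\{1,\dots,k-1,m\}$. Fischer's inequality gives $\det G\leq\det G_J\cdot g_k\cdots g_{m-1}\leq\det G_J$. Therefore
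\[
Q_m(A)\leq-\Theta(J)\frac{A^m}{m!}\leq-k!\det G\,\frac{A^m}{m!}=-\frac{k!}{m!}\theta^m.
\]

\emph{Case (H).} Let $C_p\subset\R^p$ be the set of $\lambda$ such that $Q_q(\operatorname{diag}\lambda)>0$ on all coordinate subspaces. It is stable under increasing the entries. Lin \cite{Lin1} proves that, if $r_p>r_{p-1}$, then $C_p$ is convex and is a connected component of $\{Q_p>0\}$. If $r_p=r_{p-1}$, the same follows by increasing $c_p$ by $\epsilon$ and letting $\epsilon\downarrow0$. By Cauchy interlacing, $A\in\Gamma_p$ if and only if every $p$ of its eigenvalues form a point of $C_p$. A convex symmetric set of eigenvalues defines a convex set of Hermitian forms \cite{Davis}, so (1) holds.

For (2), replace $h_m$ by $h_m+a$, which is still of Hessian type. A point of $\partial\Gamma_{m-1}$ with $Q_m+a\theta^m>0$ would lie on the boundary of the new $\Gamma_m$, contradicting (1).
\end{proof}

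By \eqref{sum}, a K\"ahler solution of an equation of positive type automatically lies in $\Gamma_{n-1}$.

For a semipositive matrix $A$ and $L>0$ define the \emph{truncation}
\[
A_L:=LA(A+L)^{-1}=L-L^2(A+L)^{-1}.
\]
It satisfies $0\leq A_L<L$, and it is concave in $A$ because inversion is operator convex.

\begin{lemma}\label{trunc}
Let $e$ be the Euclidean form on $\C^n=W\oplus W^\perp$, let $1\leq p\leq m=\dim W$, and put $p'=n$ if $p=m$ and $p'=p$ otherwise. Given $R,\delta>0$, there is $L\geq1$ with the following property. If $|\Theta'|,|\Theta''|\leq R$ and $|\Theta'-\Theta''|\leq1/L$, and if $A\geq0$ lies in $\oG_p(\Theta'|_W)$, then
\[
B:=(A_L+\delta e)\oplus Le\in\Gamma_{p'}(\Theta'').
\]
\end{lemma}

\begin{proof}
Suppose this fails for every $L=j\in\mathbb N$, with data $\Theta_j',\Theta_j'',A_j,B_j$ and subspaces $U_j$ of dimension $q\leq p'$ on which $Q_q(B_j)\leq0$. Diagonalise $B_j|_{U_j}$ in an orthonormal basis. After passing to a subsequence, $\Theta_j'$ and $\Theta_j''$ have a common limit $\Theta$, the bases converge, and the eigenvalues converge in $[0,\infty]$. Let $U_j^0$ be spanned by the $q_0$ eigenvectors with bounded eigenvalues. Let $B^0$ be the limit of $B_j|_{U_j^0}$, a form on $U^0=\lim U_j^0$. Dividing by the product of the unbounded eigenvalues gives $Q_{q_0}(B^0)|_{U^0}\leq0$. In particular $q_0\geq1$.

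Let $\Phi_j=j(A_j+j)^{-1}\circ\mathrm{pr}_W$. In an eigenbasis of $A_j$ one checks that
\[
|u-\Phi_ju|^2\leq B_j(u,u)/j,\qquad A_j(\Phi_ju,\Phi_ju)\leq B_j(u,u)-\delta|\mathrm{pr}_Wu|^2.
\]
Thus $\Phi_j(U_j^0)\to U^0\subset W$, and so $q_0\leq p$. The forms $\Phi_j^*A_j|_{U_j^0}$ subconverge to some $A^0\in\oG_{q_0}(\Theta|_{U^0})$ with $A^0\leq B^0-\delta e$. By \eqref{mono}, $Q_{q_0}(B^0)>0$ on $U^0$, a contradiction.
\end{proof}

\subsection{Smooth solutions and currents}
Our only input from nonlinear PDE is the following.

\begin{theorem}[Yau, Fang-Ma, Lin]\label{pde}
Let $(S,\vartheta)$ be a compact connected K\"ahler manifold of dimension $m$, and let $\Theta$ be closed and admissible. Let $\gamma$ be a class containing a form in $\Gamma_{m-1}$, and let $\nu$ be a smooth real top-degree form with $\int_S\nu=I_S(\gamma)\geq0$. Suppose that $\nu>0$, or that $m$ is strict and $\nu>-a_0\vartheta^m$. Then some $\omega\in\gamma$ lies in $\Gamma_{m-1}$ and solves $Q_m(\omega)=\nu$.

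In case (H) one can take $a_0=a$. In case (P), $a_0\in(0,a]$ depends only on $m$, $k$ and a positive lower bound for $\int_S\gamma^m/\int_S\vartheta^m$.
\end{theorem}

For $m=1$ the equation is linear. Case (P) is Yau's theorem \cite{Yau} if $k\geq m$. If $k<m$ it is the analytic criterion of \cite{FangMa}, applied to $\Lambda=\Theta+\nu$, whose top-degree part is almost positive in their sense. For powers of one form it is due to \cite{Chen,DatarPingali}. Case (H) is the solvability theorem of \cite{Lin2}, since $h_m-\nu/\vartheta^m$ is strictly right-Noetherian at every point.

For $p\geq1$ let $\mathcal T_p=\mathcal T_p(\Theta)$ be the weak closure, in the space of real $(1,1)$-currents on $S$, of the smooth forms with values in $\oG_p$. These forms need not be closed. The set $\mathcal T_p$ is convex, consists of positive currents, and is stable under adding positive currents. We will use the following fact:
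\begin{equation}\label{extend}
\text{a positive current that is smooth and in $\Gamma_p$ off a proper analytic set lies in $\mathcal T_p$.}
\end{equation}
Indeed, let $T$ be the current and $Z$ the analytic set, and take cut-off functions $\chi_j\uparrow\mathbf 1_{S\setminus Z}$. For large $C$ the forms $\chi_jT+(1-\chi_j)C\vartheta$ lie in $\Gamma_p$, and they converge to $\mathbf 1_{S\setminus Z}T\leq T$.

\section{Subsolutions with analytic singularities}

\subsection{A Morse type inequality}

\begin{proposition}\label{morse}
In the setting of Theorem \ref{pde}, let $\gamma$ contain a form in $\Gamma_m$. Take either $(p,b)=(m,0)$ or, if $m$ is strict, $(p,b)=(m-1,a_0)$. Put
\[
\varepsilon=\frac{I_S(\gamma)+b\int_S\vartheta^m}{\int_SQ_{m-1}(\gamma)\cdot[\vartheta]}.
\]
Then $\gamma-\varepsilon[\vartheta]$ contains a closed current in $\mathcal T_p$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the sum of $\mathcal T_p$ and the space of $dd^c$-exact real currents. This convex set is weakly closed. Indeed, along a convergent net the $\mathcal T_p$-components eventually have bounded mass, by pairing with $\vartheta^{m-1}$, and the $dd^c$-exact currents form a closed subspace.

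Suppose that a smooth representative $\eta$ of $\gamma-\varepsilon[\vartheta]$ is not in $\mathcal D$. By Hahn-Banach there is a smooth real $(m-1,m-1)$-form $\Omega$ with
\begin{equation}\label{HB}
\int_S\eta\wedge\Omega<\inf_{T\in\mathcal D}\int_ST\wedge\Omega.
\end{equation}
Finiteness of the infimum forces $dd^c\Omega=0$ and $\Omega\geq0$. Adding a small multiple of $\vartheta^{m-1}$, we may assume that $\mu:=\vartheta\wedge\Omega>0$, and we normalise $\int\mu=1$. Let $J$ be the numerator of $\varepsilon$. Theorem \ref{pde} gives $\omega\in\gamma$, lying in $\Gamma_{m-1}$, with
\[
Q_m(\omega)+b\vartheta^m=J\mu.
\]
In both cases $\omega\in\Gamma_p$. At a given point let $s^*>0$ be the number with $\omega-s^*\vartheta\in\partial\Gamma_p$. There $Q_m+b\vartheta^m\leq0$ by Lemma \ref{cones}. Writing $\sigma=Q_{m-1}(\omega)\wedge\vartheta>0$ and using \eqref{mono}, we get
\[
J\mu\leq\int_0^{s^*}Q_{m-1}(\omega-s\vartheta)\wedge\vartheta\,ds\leq s^*\sigma.
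\]
So the smooth form $T=\omega-(J\mu/\sigma)\vartheta$ takes values in $\oG_p$. By Cauchy-Schwarz, $\int(\mu/\sigma)\mu\geq1/\int\sigma$. Hence
\[
\int_ST\wedge\Omega\leq\int_S\omega\wedge\Omega-\varepsilon=\int_S\eta\wedge\Omega,
\]
which contradicts \eqref{HB}.
\end{proof}

\subsection{Regularisation and extension}
For a ball $B\subset\C^m$ and a psh function $w$ near $\overline B$, let
\[
K_{B,w}(y)=\sup\Big\{|f(y)|^2: f\in\mathcal O(B),\ \int_B|f|^2e^{-w}\leq1\Big\}.
\]

\begin{lemma}\label{bergman}
\begin{enumerate}
\item If $w$ is smooth and strictly psh, then for each $y\in B$ there is a probability measure $\mu_y$ on $B$ with
\[
dd^c\log K_{B,w}(y)\geq\Big(\int_B(dd^cw)^{-1}d\mu_y\Big)^{-1}.
\]
\item If $D\subset B$ is a ball centred at $y$, then $K_{D,w}(y)\leq CK_{B,w}(y)$, where $C$ depends only on $B$ and the radius of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be the extremal function at $y$, of norm one. It is orthogonal to all holomorphic functions vanishing at $y$. Put $d\mu_y=|s|^2e^{-w}dV$, and let $\xi$ be a complex affine function vanishing at $y$. For holomorphic $f$ we have $\langle f,s\bar\xi\rangle=\langle f\xi,s\rangle=0$. So $s\bar\xi$ is the minimal solution of $\bar\partial u=s\,d\bar\xi$, and H\"ormander's estimate gives
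\[
\|s\xi\|^2=\|s\bar\xi\|^2\leq\int_B|d\xi|^2_{dd^cw}\,d\mu_y.
\]
Let $H=dd^c\log K_{B,w}(y)$, and complete $s$ to an orthonormal basis $s,f_1,f_2,\dots$. Then $H(v,v)=\sum_j|df_j(v)|^2/|s(y)|^2$. Expanding $s\xi$ in the $f_j$ gives $|d\xi(v)|^2\leq H(v,v)\|s\xi\|^2$. Together the two bounds say that $H^{-1}\leq\int(dd^cw)^{-1}d\mu_y$.

(2) This is the localisation argument of \cite[Section 3]{Demailly}. Given $f$ on $D$ and a cut-off function $\chi$ equal to $1$ near $y$, solve $\bar\partial u=f\bar\partial\chi$ on $B$ with the weight $w+2m\log|\cdot-y|+|\cdot|^2$. Then $\chi f-u$ is holomorphic, takes the value $f(y)$ at $y$, and has norm at most $C\|f\|$.
\end{proof}

Write $d_Z=\min(1,\operatorname{dist}(\cdot,Z))$, with $d_\varnothing=1$. A function has \emph{analytic singularities} if it is locally $c\log\sum|f_j|^2+O(1)$, with $c>0$ and finitely many holomorphic $f_j$, and is smooth off its poles.

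\begin{proposition}\label{reg}
Let $(M,\vartheta)$ be a compact K\"ahler $n$-fold with an admissible form $\Theta$, and let $S\subseteq M$ be a connected compact submanifold of dimension $m$. Let $p,p'$ be as in Lemma \ref{trunc}. Let $\eta$ be a smooth closed real $(1,1)$-form on $M$, and let $\varphi$ be a quasi-psh function on $S$ with
\[
T_0:=(\eta-\varepsilon\vartheta)|_S+dd^c\varphi\in\mathcal T_p(\Theta|_S),\qquad\varepsilon>0.
\]
Then there are a proper analytic set $Z\subset S$, at whose points $\varphi$ has positive Lelong number, constants $0<c\leq1\leq N$, and a smooth function $\Psi$, bounded above, on
\[
\mathcal U=\{x\in M\setminus Z: d_S(x)<c\,d_Z(x)^N\},
\]
such that $\eta+dd^c\Psi-\frac\varepsilon2\vartheta\in\Gamma_{p'}(\Theta)$. If $S=M$, then $\mathcal U=M\setminus Z$ and $\Psi$ has analytic singularities with pole set $Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: charts.} Put $\delta=\varepsilon/8$. Let $R$ bound $|\Theta|$ in all coordinates in which $e\leq\vartheta\leq2e$, and take $L$ from Lemma \ref{trunc}. Cover $S$ by finitely many open sets $U_i''\Subset U_i'\Subset U_i$ of $M$. Here $U_i=B_i\times D_i$ is a product of balls in coordinates $(y,z)$ with $S=\{z=0\}$. We choose the charts so small that, on a neighbourhood of $\overline U_i$,
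\[
e\leq\vartheta\leq\min(2,1+\delta/L)\,e\qquad\text{and}\qquad\operatorname{osc}\Theta\leq1/L.
\]
Let $v_i$ be a smooth potential of $\eta+(L-\varepsilon)\vartheta$ there. Then $w_i=\varphi+v_i|_S$ satisfies $dd^cw_i\geq T_0+Le$. For a large integer $\ell$, put
\[
K_i=K_{B_i,\ell w_i},\qquad\Psi_i(y,z)=\frac1\ell\log K_i(y)+2L|z|^2-v_i(y,z).
\]
By Lemma \ref{bergman}(2), the zero set of $K_i$ is $Z\cap B_i$, where $Z$ is the set of points near which $e^{-\ell\varphi}$ is not integrable. Thus $Z$ is analytic. By Skoda's theorem $\varphi$ has positive Lelong numbers on it, so it is proper.

\emph{Step 2: the local Hessian bound.} Let $\mathcal K$ be the set of Hermitian forms $0\leq P\leq Le$ on $\C^m$ such that
\[
(P+\delta e)\oplus Le\in\oG_{p'}(\Theta(x))\quad\text{for all }x\in U_i.
\]
It is compact and convex, and it contains every $P'$ with $P\leq P'\leq Le$ and $P\in\mathcal K$. Let $\rho_\tau$ be a radial mollifier. If $T$ is a smooth form with values in $\oG_p(\Theta|_S)$, then $T_L\in\mathcal K$ by Lemma \ref{trunc}. Concavity gives $(T*\rho_\tau)_L\geq T_L*\rho_\tau$, so $(T*\rho_\tau)_L\in\mathcal K$. This last condition passes to weak limits. Hence $A:=T_0*\rho_\tau$ satisfies $A_L\in\mathcal K$ on $B_i$.

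Let $K_{i,\tau}$ be the kernel of the weight $\ell w_i*\rho_\tau$, whose Hessian is at least $\ell(A+L)$. Put $P=\int A_L\,d\mu_y\in\mathcal K$. Lemma \ref{bergman}(1) gives
\begin{equation}\label{key}
\frac1\ell dd^c\log K_{i,\tau}(y)\geq\Big(\int(A+L)^{-1}d\mu_y\Big)^{-1}=L\Big(1-\frac PL\Big)^{-1}\geq L+P.
\end{equation}
As $\tau\downarrow0$ the weights decrease to $\ell w_i$, so $K_{i,\tau}\downarrow K_i$ by normal families. Condition \eqref{key} says that the Hessian lies in a fixed closed convex set, so it persists in the weak limit. Thus at each point with $K_i>0$ there is $P\in\mathcal K$ with
\[
\eta+dd^c\Psi_i\geq(P\oplus Le)+L(e-\vartheta)+\varepsilon\vartheta\geq\big((P+\delta e)\oplus Le\big)+\tfrac34\varepsilon\vartheta.
\]
In other words,
\begin{equation}\label{local}
\eta+dd^c\Psi_i-\tfrac34\varepsilon\vartheta\in\oG_{p'}(\Theta).
\end{equation}

\emph{Step 3: comparison on overlaps.} Let $y$ range over a fixed compact subset of $B_i\cap B_j$. On a ball of fixed radius around $y$ we have $(v_i-v_j)|_S=2\operatorname{Re}g$ with $g$ holomorphic. Multiplication by $e^{-\ell g}$ exchanges the two weights. Lemma \ref{bergman}(2) then gives $K_ie^{-\ell v_i}\leq CK_je^{-\ell v_j}$ at $y$, with $C$ independent of $\ell$. By symmetry, $|\Psi_i-\Psi_j|\leq C_1/\ell$ on these compact sets away from $Z$, with $C_1$ independent of $\ell$.

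We extend this estimate to $\mathcal U$, with $c$ and $N$ depending on $\ell$. The function $\sqrt{K_i}$ is the norm of a holomorphic map to a Hilbert space, so it is locally Lipschitz. By the \L ojasiewicz inequality it is at least $c_0d_Z^N$ on compact subsets of $B_i$, for some $c_0>0$ and $N\geq1$. Let $x\in\mathcal U\cap U_i'$, and let $x'$ be a nearest point of $S$. For small $c$ we have $d_Z(x')\geq d_Z(x)/2$, so
\[
\big|\sqrt{K_i}(y(x))-\sqrt{K_i}(x')\big|\leq C_\ell\,c\,d_Z(x)^N\leq\tfrac12\sqrt{K_i}(x').
\]
Decreasing $c$ to control the smooth terms, we obtain $|\Psi_i(x)-\Psi_i(x')|\leq3/\ell$. Hence $|\Psi_i-\Psi_j|\leq C_0/\ell$ on $\mathcal U\cap U_i'\cap U_j'$, where $C_0=C_1+6$. We also arrange that $\mathcal U\subset\bigcup U_i''$.

\emph{Step 4: gluing.} Fix smooth functions $-1\leq\chi_i\leq0$, equal to $0$ on $U_i''$ and to $-1$ near $\partial U_i'$. At $x\in\mathcal U$ put
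\[
\Psi(x)=\rmax\Big\{\Psi_i(x)+\frac{C_0+3}{\ell}\chi_i(x):\ x\in U_i'\Big\},
\]
with regularisation width $1/\ell$. Near $\partial U_i'$ the $i$-th entry does not contribute, so $\Psi$ is smooth. The cut-off terms have Hessian $O(1/\ell)$. For large $\ell$, the cone condition follows from \eqref{local} and convexity. Clearly $\Psi$ is bounded above. If $S=M$, then $\Psi=\ell^{-1}\log K_i+O(1)$ locally. By the strong Noetherian property, $K_i$ is locally comparable to a finite sum of squares of holomorphic functions, as in \cite{Demailly}.
\end{proof}

\section{Destabilising subvarieties}

\noindent In this section $\Theta$ is closed and admissible on $(X,\theta)$, and $\alpha$ is K\"ahler in case (P). We do not assume $I_X(\alpha)=0$. Call $\alpha$ \emph{$\Theta$-nef} if for every $t>0$ there is a smooth form
\[
\omega_t=\omega_0+t\theta+dd^c\varphi_t\in\Gamma_n.
\]
Then $I_V(\alpha)\geq0$ for all $V$.

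For a subvariety $Y\subseteq X$ of dimension $m$, fix a composition $\pi:M\to X$ of blow-ups with smooth centres lying over $Y_{\rm sing}$, such that the strict transform $S$ of $Y$ is smooth.

\begin{lemma}\label{resolve}
Let $\alpha$ be $\Theta$-nef. Suppose that $I_Y(\alpha)>0$ and $p=m$, or that $m$ is strict and $p=m-1$. Then there are a K\"ahler form $\vartheta\geq\pi^*\theta$ and a closed admissible form $\tilde\Theta$ on $(M,\vartheta)$ such that:
\begin{enumerate}
\item $\Gamma_q(\tilde\Theta)\subset\Gamma_q(\pi^*\Theta)$ on every tangent subspace on which $d\pi$ is injective;
\item for some $\varepsilon>0$, the class $\pi^*\alpha|_S$ contains a closed current $T$ with $T-\varepsilon\vartheta\in\mathcal T_p(\tilde\Theta|_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an effective exceptional $\R$-divisor $F$ and a K\"ahler form $\kappa\in\pi^*\beta-\{F\}$. For $s>0$ put $\vartheta=\pi^*\theta+s\kappa$, and
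\[
\tilde\Theta=\pi^*\Theta+\vartheta^k-\pi^*\theta^k\ \text{ in case (P)},\qquad\tilde\Theta=\sum c_l\vartheta^l\ \text{ in case (H)}.
\]
This form is admissible, with the same $k$ or the same $h_p$. In case (P), (1) holds because $\tilde\Theta-\pi^*\Theta$ is strongly positive. In case (H) it holds because the eigenvalues of a positive form increase when the metric decreases.

We have $\pi^*\omega_t\in\oG_n(\pi^*\Theta)$, so $\pi^*\omega_t+t\kappa\in\Gamma_n(\pi^*\Theta)$ on all of $M$ by \eqref{mono}. By compactness this form lies in $\Gamma_n(\tilde\Theta)$ for some $s=s(t)\leq t$. Apply Proposition \ref{morse} on $S$ to its class $\gamma_t$. As $t\to0$, all intersection numbers converge to those on $Y$. In particular $a_0$ can be chosen independently of $t$. The numerator in Proposition \ref{morse} tends to $I_Y(\alpha)+b\int_Y\beta^m>0$, and the denominator stays bounded. So there is $\varepsilon_1>0$ such that, for all small $t$, the class $\gamma_t-\varepsilon_1[\vartheta]$ contains a closed current $T_1\in\mathcal T_p$. Fix such a $t\leq\varepsilon_1/4$ and put, on $S$,
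\[
T=T_1+\frac{\varepsilon_1}2\pi^*\theta+(\varepsilon_1s-t)\kappa+\Big(\frac{\varepsilon_1}2-t\Big)(\kappa+[F|_S]).
\]
This current lies in $\pi^*\alpha|_S$, and $T-T_1\geq\frac{\varepsilon_1}2\vartheta$.
\end{proof}

\subsection{Finiteness}

\begin{lemma}\label{integrate}
Let $\alpha$ be $\Theta$-nef and $m\geq2$. Let $\psi$ have analytic singularities on $S$, with pole set $Z$. Suppose that
\[
\pi^*\omega_0+dd^c\psi-\varepsilon\pi^*\theta\in\Gamma_{m-1}(\pi^*\Theta|_S)
\]
at all points of $S\setminus Z$ lying over $Y_{\rm reg}$, where $\varepsilon>0$. Then every $V\subset Y$ of dimension $q<m$ that is not contained in $\pi(Z)\cup Y_{\rm sing}$ satisfies
\[
I_V(\alpha)\geq\frac{\varepsilon^q}{q!}\int_V\beta^q.
\]
Moreover $\int_YQ_{m-1}(\alpha)\cdot\beta>0$.
\end{lemma}

\begin{proof}
For $t,C>0$ consider the smooth form
\[
\omega'=\pi^*(\omega_0+t\theta)+dd^c\,\rmax(\psi,\pi^*\varphi_t-C)
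\]
on $S$. Over $Y_{\rm reg}$ it lies in $\Gamma_{m-1}(\pi^*\Theta|_S)$, by convexity. It equals $\pi^*(\omega_0+t\theta)+dd^c\psi$ on open sets $G_C$ that increase to $S\setminus Z$ as $C\to\infty$. Let $\tilde V$ be the strict transform of $V$. By \eqref{mono},
\[
I_V(\alpha+t\beta)=\int_{\tilde V}Q_q(\omega')\geq\frac{\varepsilon^q}{q!}\int_{\tilde V\cap G_C}\pi^*\theta^q.
\]
Let $C\to\infty$ and then $t\to0$. The last assertion follows in the same way by integrating $Q_{m-1}(\omega')\wedge\pi^*\theta$ over $S$.
\end{proof}

\begin{theorem}\label{finite}
Let $\alpha$ be $\Theta$-nef. Suppose that for every $Y\subseteq X$ of dimension $m\geq2$, either $I_Y(\alpha)>0$ or $m$ is strict. Then only finitely many $V$ have $I_V(\alpha)=0$, and there is $\delta>0$ with $I_V(\alpha)\geq\delta\int_V\beta^{\dim V}$ for all others. Moreover, for every $V\subseteq X$,
\begin{equation}\label{deriv}
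\frac d{dt}\Big|_{t=0}I_V(\alpha+t\beta)>0.
\end{equation}
\end{theorem}

\begin{proof}
We show by induction on $m=\dim Y$ that, for some $\delta_Y>0$, all but finitely many subvarieties $V\subseteq Y$ satisfy $I_V(\alpha)\geq\delta_Y\int_V\beta^{\dim V}$. For $m=1$ there is nothing to prove. For $m\geq2$, apply Lemma \ref{resolve}, and then Proposition \ref{reg} with $S$ itself as the ambient manifold. This produces a function $\psi$ as in Lemma \ref{integrate}. So a uniform bound holds for all $V\subsetneq Y$ not contained in the proper analytic subset $\pi(Z)\cup Y_{\rm sing}$. The induction hypothesis applies to the finitely many components of that subset.

Now take $Y=X$, and decrease $\delta$ to accommodate those exceptions that have $I_V(\alpha)>0$. The derivative in \eqref{deriv} is $\int_VQ_{\dim V-1}(\alpha)\cdot\beta$. It is positive for curves, and by Lemma \ref{integrate} in higher dimension.
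\end{proof}

The hypothesis of Theorem \ref{finite} always holds in case (P): if $m<k$, then $I_Y(\alpha)=\int_Y\alpha^m/m!>0$. It also holds in case (H) when $r_1<\dots<r_n$.

\subsection{The null locus}

\begin{theorem}\label{CT}
Let $\alpha$ be $\Theta$-nef. Suppose that $I_X(\alpha)>0$ and $p=n$, or that $n$ is strict and $p=n-1$. Let $\mathcal Z$ be the set of proper analytic subsets $Z$ that occur as the pole set of a function $\psi$ with analytic singularities such that, for some $\varepsilon>0$,
\[
\omega_0+dd^c\psi-\varepsilon\theta\in\Gamma_p\quad\text{on }X\setminus Z.
\]
Then the union of the null subvarieties is the smallest element of $\mathcal Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{resolve} and Proposition \ref{reg} with $Y=X$, the set $\mathcal Z$ is nonempty. By Lemma \ref{integrate}, each of its elements contains all null subvarieties. Choose a minimal $Z\in\mathcal Z$, with data $\psi,\varepsilon$. It suffices to show that every irreducible component $Y$ of $Z$ is null.

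Suppose $Y$ is not. We will find an analytic set $Z'\subsetneq Z$ and a smooth function $\psi'$ on $X\setminus Z'$, bounded above, with
\begin{equation}\label{goal}
\omega_0+dd^c\psi'-\varepsilon'\theta\in\Gamma_p
\end{equation}
for some $\varepsilon'>0$. Then $\psi'$ extends to a quasi-psh function on $X$ with no Lelong numbers outside $Z'$. By \eqref{extend} and Proposition \ref{reg}, some element of $\mathcal Z$ lies in $Z'$, contradicting minimality.

If $Y$ is a point, take $\psi'=\rmax(\psi,C|z|^2-C')$ in a small coordinate ball around it, with $C'\gg C\gg1$, and $\psi'=\psi$ elsewhere.

Otherwise $I_Y(\alpha)>0$. Apply Lemma \ref{resolve} at level $m=\dim Y$, and then Proposition \ref{reg} to $S\subset M$. We obtain $Z_S\subsetneq S$, constants $c,N$, and a function $\Psi$ with
\[
\pi^*\omega_0+dd^c\Psi-\varepsilon_1\vartheta\in\Gamma_n(\tilde\Theta)
\]
for some $\varepsilon_1>0$. Let $Z'$ be the union of $\pi(Z_S)$, $Y_{\rm sing}$ and the other components of $Z$, and put $\Sigma=\pi^{-1}(Z')$. Then $Y\not\subset Z'$, $M\setminus\Sigma\cong X\setminus Z'$, and $\pi^{-1}(Z)\subset S\cup\Sigma$. The function $\Psi$ is defined on
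\[
\mathcal U'=\{x\notin\Sigma: d_S(x)<c\,d_\Sigma(x)^N\}.
\]
Take a quasi-psh function $u$ on $M$, smooth off $\Sigma$, with $u\leq\log d_\Sigma$ \cite[Lemma 2.1]{DemaillyPaun}. Choose $b>0$ with $b\,dd^cu\geq-\frac{\varepsilon_1}2\vartheta$. Then $\Psi+bu$ satisfies \eqref{goal} on $\mathcal U'$, for some $\varepsilon'>0$.

Next we weaken the poles of $\psi$. For $0<s<1$ and $t=s\varepsilon/2$, put $\psi_s=s\psi+(1-s)\varphi_t$. By convexity, $\psi_s$ satisfies \eqref{goal} off $Z$ with $\varepsilon'=s\varepsilon/2$. The \L ojasiewicz inequality gives $\pi^*\psi\geq A\log d_{S\cup\Sigma}-C$ for some $A,C>0$. On the shell $\mathcal U'\cap\{d_S>\frac c2d_\Sigma^N\}$ we have $d_{S\cup\Sigma}\geq\frac c2d_\Sigma^N$. If $sAN\leq b$, it follows that on this shell
\[
\pi^*\psi_s\geq b\log d_\Sigma-C_s\geq\Psi+bu-C'+2
\]
for a suitable constant $C'$. Define, with regularisation width $1$,
\[
\psi'=\begin{cases}\rmax(\pi^*\psi_s,\ \Psi+bu-C')&\text{on }\mathcal U',\\ \pi^*\psi_s&\text{on }\{d_S>\frac c2d_\Sigma^N\}\setminus\Sigma.\end{cases}
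\]
The two open sets cover $M\setminus\Sigma$, and the definitions agree on the shell. Near $S\setminus\Sigma$ we have $\pi^*\psi_s\to-\infty$, so $\psi'=\Psi+bu-C'$ is smooth there. By convexity, $\psi'$ satisfies \eqref{goal} on $X\setminus Z'$.
\end{proof}

The case of an empty null locus recovers the numerical criteria of \cite{FangMa,FLZZ}. We record the form that we need.

\begin{proposition}\label{criterion}
The class $\alpha$ is $\Theta$-nef if and only if $I_V(\alpha+t\beta)>0$ for all $t>0$ and all $V\subseteq X$. In case (P) this is also equivalent to $I_V(\alpha)\geq0$ for all $V\subseteq X$. If $n$ is strict and $I_X(\alpha)=0$, then \eqref{gMA} is solvable if and only if $(\alpha,\Theta)$ is stable.
\end{proposition}

\begin{proof}
Nefness clearly implies both sets of inequalities. Conversely, let $t_0$ be the infimum of those $t\geq0$ for which $\alpha+t\beta$ contains a form in $\Gamma_n$. Then $\alpha+t_0\beta$ is $\Theta$-nef. If $t_0>0$ and all $I_V(\alpha+t_0\beta)$ are positive, then Theorem \ref{CT} gives a smooth form in $\Gamma_n$ in $\alpha+(t_0-\varepsilon)\beta$. This is impossible, which proves the first claim.

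In case (P), $I_V(\alpha)\geq0$ implies $I_V(s\alpha)>0$ for $s>1$, because $\int_V[\Theta_l]\alpha^{\dim V-l}\geq0$. For large $s$ the class $s\alpha$ contains a form in $\Gamma_n$. The same argument along the ray $s\alpha$, $s\geq1$, shows that $\alpha$ is $\Theta$-nef.

A solution of \eqref{gMA} lies in $\Gamma_{n-1}\cap\oG_n$, so solvability implies stability. In the stable case Theorem \ref{CT} gives a smooth form in $\Gamma_{n-1}$, and Theorem \ref{pde} applies with $\nu=0$.
\end{proof}

Proposition \ref{criterion} and Theorems \ref{finite} and \ref{CT} prove Theorems \ref{main}(1) and \ref{nullthm}(1), for both $\mathcal G$ and $\mathcal H$.

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{nullthm}(2), for $\mathcal G$ and $\mathcal H$]
The functional $V\mapsto I_V(\alpha)$ is nonnegative and depends linearly on the homology class. So an effective cycle homologous to one with null components has null components. There are finitely many possible components, and the total volume is fixed, so there are finitely many such cycles.

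Let $D_i$ be the null divisors and let $T=\omega_0+dd^c\psi$ be as in Theorem \ref{CT}. Its generic Lelong numbers along the $D_i$ are positive. Suppose there is a relation $\sum b_i\{D_i\}=0$ with some $b_i<0$. Choose the largest $\lambda$ for which $T'=T+\lambda\sum b_i[D_i]$ still has nonnegative coefficients along all $D_i$ in its Siu decomposition. Then $T'\in\alpha$ has generic Lelong number zero along some $D_j$, and $T'-\varepsilon\theta\in\mathcal T_{n-1}$ by \eqref{extend}. Proposition \ref{reg} gives an element of $\mathcal Z$ not containing $D_j$, a contradiction.

Finally, the classes $\{D_i\}$ lie in the kernel of $\gamma\mapsto\int_XQ_{n-1}(\alpha)\cdot\gamma$. By \eqref{deriv} this kernel does not contain $\beta$.
\end{proof}

\section{Necessity of the hypotheses}

\begin{example}\label{semipos}
Let $X=\mathbb P^1\times\mathbb P^{n-1}$, with hyperplane classes $H_1,H_2$. Take $\alpha=H_1+H_2$, and let $\Theta=\Theta_1\in H_1$ be pulled back from a K\"ahler form on $\mathbb P^1$. Then $\exp(\alpha)(1-[\Theta])=\exp(H_2)$. So $I_X(\alpha)=0$ and all $I_V(\alpha)\geq0$, but every fibre $\mathbb P^1\times\{x\}$ is null. Thus semipositivity of the lowest component of $\Theta$ is not enough.
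\end{example}

\begin{proof}[Proof of Theorem \ref{hessian}(2)]
Take the least $p$ with $r:=r_p=r_{p+1}$. Then $h_q(r)>0$ for $q<p$, while $h_p(r)=h_{p+1}(r)=0$. Let $B$ be a blow-up of $\mathbb P^2$ in nine points that has infinitely many $(-1)$-curves. Let $A$ be a very ample line bundle on $Y=B\times\mathbb P^{p-1}$, and let
\[
X=\mathbb P\big(\mathcal O_Y\oplus A^{\oplus(n-p-1)}\big)
\]
be the bundle of one-dimensional quotients. Its tautological class $\eta$ is semipositive, and $\beta=\eta+A$ is K\"ahler. Identify $Y$ with the section given by $\mathcal O_Y$. Then $\eta|_Y=0$, and $Y$ is an intersection of divisors of class $\eta-A$. For small $\zeta\in H^{1,1}(B,\R)$ and a large constant $L$, put
\[
\alpha_\zeta=r\beta+L\eta+\zeta.
\]

Let $V\not\subset Y$ have dimension $q$. One of the above divisors does not contain $V$, so $\int_V\eta^jA^{q-j}$ is nondecreasing in $j$. Hence $\int_V\beta^q\leq2^q\int_V\eta^q$. For $t$ in a bounded interval,
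\[
I_V(\alpha_\zeta+t\beta)=\frac{L^q}{q!}\int_V\eta^q+O(L^{q-1})\int_V\beta^q,
\]
uniformly in $V$. For $t$ larger than a constant independent of $L$, the class $\alpha_\zeta+t\beta$ contains a form in $\Gamma_{n-1}$. So for large $L$ we have $I_V(\alpha_\zeta+t\beta)>0$ for all proper $V\not\subset Y$ and all $t\geq0$. In the same way $I_X(\alpha_\zeta+t\beta)$ is strictly increasing for $t\geq0$. Choose $c_n$ so that $I_X(\alpha_\zeta)=0$. Then $c_n$ is large, so $r_n>r_{n-1}$.

For $V\subseteq Y$ of dimension $q$, with $h_0=1$ and $h_{-1}=0$,
\[
I_V(\alpha_\zeta+t\beta)=h_q(r+t)\int_VA^q+h_{q-1}(r+t)\int_V\zeta A^{q-1}+\tfrac12h_{q-2}(r+t)\int_V\zeta^2A^{q-2}.
\]
So $\alpha_0$ is semistable, and every divisor of $Y$ is null for it. If $\zeta$ is K\"ahler on $B$, the formula shows that $\alpha_\zeta$ is stable. Conversely, if $\alpha_\zeta$ is stable, then testing on $C\times\mathbb P^{p-1}$ and on $Y$ gives $\zeta\cdot C>0$ for all curves $C\subset B$, and $\zeta^2>0$. So $\zeta$ is K\"ahler.

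The solvable locus in this family is therefore the K\"ahler cone of $B$ near the origin. It has infinitely many facets, lying in distinct hyperplanes, so it is not semialgebraic near the origin. Testing on finitely many subvarieties, even along rays, would define a semialgebraic set.
\end{proof}

\section{Wall-chamber decompositions}

\noindent Fix smooth representatives for a basis of the cohomology. For data $x,x_0$ in a bounded set, and uniformly in $V$, we then have
\begin{equation}\label{lip}
|I_V(x)-I_V(x_0)|\leq C|x-x_0|\int_V\beta^{\dim V},
\end{equation}
where $\beta$ is any fixed K\"ahler class.

\subsection{Equations of positive type}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Let $x_0\in\mathcal G$. If $x_0$ is not semistable, then $I_V<0$ near $x_0$ for a single proper $V$. If $x_0$ is semistable, then Theorem \ref{main}(1) and \eqref{lip} give a neighbourhood on which $I_V>0$ for every proper $V$ that is not null at $x_0$. By Proposition \ref{criterion}, a finite set of subvarieties decides solvability near $x_0$ in both cases. Covering $K$ by finitely many such neighbourhoods proves (2).

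It also follows that the stable locus is open and the semistable locus is closed. Let $(\alpha,\Theta)$ be semistable, and let $\Theta^0$ be a volume form of total mass $\int_X\alpha^n/n!$. For $0<s\leq1$ the pair $(\alpha,(1-s)\Theta+s\Theta^0)$ lies in $\mathcal G$. It is stable, since $I_V$ is affine in $\Theta$ and positive at $\Theta^0$. So the boundary is as claimed, and its local description follows.

Finally, $\{I_X=0\}$ is a graph over the coordinates $(\alpha,[\Theta_1],\dots,[\Theta_{n-1}])$. For $\dim V=p<n$, the function $I_V$ is affine in $[\Theta_p]$ with nonzero linear part. So $\{I_V=0\}$ is a smooth hypersurface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polytope}]
(1) The simplex is a compact subset of $\mathcal G$, and each $I_V$ is affine on it. The solvable locus contains the vertex $\Theta=c_n\theta^n$, so its closure is given by the corresponding weak inequalities.

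(2) The conjecture concerns a finite set of K\"ahler classes $\alpha$. It asks for a locally finite family of closed hypersurfaces in the K\"ahler cone, such that the J-stability of each $(\alpha,\beta)$ is constant in $\beta$ on every component of the complement. It suffices to treat one $\alpha$, and we may assume $h^{1,1}(X)\geq2$. Put
\[
\mu_V(\beta)=p\int_V\alpha^{p-1}\beta\Big/\int_V\alpha^p,\qquad p=\dim V.
\]
The J-equation has $[\Theta]=\beta/\mu_X(\beta)$, and $I_V$ has the sign of $\mu_X(\beta)-\mu_V(\beta)$. This linear form in $\beta$ is nonzero, since it equals $n-p$ at $\beta=\alpha$. By Theorem \ref{main}(2), the boundary of the stable set is covered by a locally finite family of closed balls lying in hyperplanes $\{\mu_X=\mu_V\}$. These are the required walls. If walls without boundary are wanted, enlarge each flat ball to a compact smooth hypersurface inside a small neighbourhood of it. The family remains locally finite.
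\end{proof}

\subsection{Equations of Hessian type}

\begin{proof}[End of the proof of Theorem \ref{hessian}(1)]
The condition $r_1<\dots<r_n$ is equivalent to the successive inequalities $h_p(r_{p-1})<0$, so it is open. Let $x_0=(c,\alpha,\beta)\in\mathcal H$. For any datum $x$, write $x+t$ for the datum obtained by adding $t$ times its K\"ahler class to its class $\alpha$.

Suppose $x_0$ is not semistable. Then the threshold $t_0$ in the proof of Proposition \ref{criterion} is positive, and some $V\subseteq X$ has $I_V(x_0+t_0)=0$. By \eqref{deriv}, $I_V(x_0+t)<0$ for some $t\in(0,t_0)$. This inequality persists near $x_0$, where $V$ alone shows that the equation is not solvable.

Suppose $x_0$ is semistable, and let $\mathcal N$ consist of $X$ and the null subvarieties. By Theorem \ref{finite} and \eqref{lip}, there are $t_1>0$ and a neighbourhood $U$ of $x_0$ such that, for $x\in U$ and $0\leq t\leq t_1$,
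\[
I_V(x+t)>0\ \text{ if }V\notin\mathcal N,\qquad\partial_tI_V(x+t)>0\ \text{ if }V\in\mathcal N.
\]
The class of $x_0+t_1$ contains a form in $\Gamma_n$, and this is an open condition. After shrinking $U$ we therefore have $I_V(x+t)>0$ for all $V$ and all $t\geq t_1$. So $x\in U\cap\mathcal H$ is stable if and only if $I_V(x)>0$ for the proper $V\in\mathcal N$, and it is semistable if and only if these numbers are nonnegative. Effective testing follows by compactness, as before.

A semistable $x_0$ is the limit of the points $x_0+t$, with $c_n$ readjusted to keep $I_X=0$. These points are stable by \eqref{deriv}, which identifies the boundary. The walls are smooth, because $c_n$ is determined by the other coordinates and $\partial I_V/\partial c_p=-\int_V\beta^p\neq0$ for $\dim V=p<n$.
\end{proof}

\end{document}
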